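\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{crdI}{Coordinates I}
\newtheorem*{crdII}{Coordinates II}
\newtheorem*{crdIII}{Coordinates III}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\title{The enumerative geometry of divisors on a moving quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

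\begin{document}

\begin{abstract}
We count the curves of bidegree $(a,b)$ on a variable quadric surface that meet $ab+a+b+9$ general lines in $\PP^3$, for all $a$ and $b$. This gives, in every degree, the degree of the Chow variety of nondegenerate space curves of maximal genus. The same formula counts the complete intersections of a quadric with a hypersurface of any degree in $\PP^n$. We resolve the map sending a divisor to its Chow form over finitely many slices of the space of complete quadrics. The counting problem then becomes a computation on a degenerate diagonal in a product of two projective spaces. The answer is an explicit finite sum, and we determine its asymptotic growth.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

One of the oldest numbers in enumerative geometry is $92$, the number of conics in $\PP^3$ meeting eight general lines. Schubert \cite{Sch} also found the $80160$ twisted cubics meeting twelve lines. Both are instances of the following question:
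\begin{center}
\textit{How many curves in a given $N$-dimensional family in $\PP^3$\\ meet $N$ general lines?}
\end{center}
Meeting a line is a linear condition on the Chow form of a curve, so the answer is the degree of the family as a subvariety of the Chow variety.

For rational and elliptic curves there are recursions that answer the question in every degree \cite{Vak}. In higher genus little is known about curves that do not lie in a plane, and the first ones to consider are those on quadrics. By Halphen's bound, they include every smooth connected curve of degree $d$ and genus greater than $d(d-3)/6+1$ \cite{GP}. The curves of balanced bidegree have maximal genus among nondegenerate curves, and Eisenbud and Harris \cite{EH92} showed that for large $d$ they form the largest family of nondegenerate irreducible space curves.

The enumeration of these curves has proceeded one family at a time. Avritzer and Vainsencher \cite{AV} compactified the space of elliptic quartics, which have bidegree $(2,2)$. Rojas and Vainsencher \cite{RV} treated bidegree $(3,3)$ and counted the canonical curves of genus four meeting $24$ lines. One dimension up, Coskun \cite{Cos} obtained incidence numbers for quartic del Pezzo surfaces by degeneration. We know of no count for a bidegree of genus greater than four. Curves of bidegree $(a,b)$ depend on $4d+(a-3)(b-3)$ parameters, where $d=a+b$. For $a,b\geq4$ this exceeds the virtual dimension $4d$, so the count is not a Gromov--Witten invariant.

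Here we answer the question for all bidegrees, and in all dimensions:
\begin{center}
\textit{How many divisors of a given class on a variable quadric in $\PP^n$\\ meet the maximal number of general lines?}
\end{center}
The result is the closed formula of Theorem~\ref{thm:main}. It covers complete intersections on quadrics of any rank at least three, and all classes of Weil divisors on quadrics of rank four. In $\PP^3$ it is a sum over $66$ torus-fixed points, whatever the bidegree. It implies that the Chow variety of nondegenerate curves of degree $d$ and maximal genus has degree asymptotic to
\[
\varepsilon\,\frac{d^{27}}{12^9\cdot 9!}\;2^{\lfloor d^2/4\rfloor+d},
\]
where $\varepsilon=1$ for even $d$ and $\varepsilon=2$ for odd $d$.

The difficulty comes from quadrics that break into two hyperplanes. A form vanishing on one of the two satisfies every line condition, and the resulting base scheme becomes more complicated as the degree grows. We therefore record the limit of the form on each hyperplane separately, as in the theory of limit linear series \cite{EH86}. The pairs of limits form a degeneration of the diagonal, as Esteves and Osserman \cite{EO} found for curves with two components. We show that this single operation, preceded by a rescaling that removes double hyperplanes, makes the Chow form regular over slices of the space of complete quadrics. Bott's formula, whose use in such problems we take from Ellingsrud and Str{\o}mme \cite{ES}, then assembles the local contributions. No global smooth compactification of the family is needed.

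Section~\ref{sec:1} defines the families and expresses the counts as intersection numbers. In Section~\ref{sec:2} we construct the local models and prove that the Chow form extends to them. Section~\ref{sec:3} computes the equivariant classes that enter the formula. Section~\ref{sec:4} contains the formula, a check against the number $92$, and the asymptotics.

\section{Chow forms and line conditions}\label{sec:1}

We work over $\CC$. Let $V$ be a vector space of dimension $n+1$ with coordinates $x_0,\dots,x_n$, and let $\PP^n=\PP(V)$. Fix integers $3\leq r\leq n+1$ and $0\leq a\leq b$ with $b\geq1$, and put
\[
c=b-a,\qquad d=a+b.
\]
\emph{If $c>0$ we always assume $r=4$.} The quadrics of rank $r$ form a single $\GL(V)$-orbit $O\subseteq\PP(\Sym^2V^*)$, of dimension
\[
D=r(n+1-r)+\binom{r+1}{2}-1.
\]

A quadric of rank four has equation $uv=zw$ in suitable coordinates $u,v,z,w,y_4,\dots,y_n$. Substitute
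\begin{equation}\label{eq:cox}
u=\lambda_0\nu_0,\qquad z=\lambda_0\nu_1,\qquad w=\lambda_1\nu_0,\qquad v=\lambda_1\nu_1,
\end{equation}
and give the $\lambda_i$, the $\nu_i$ and the $y_i$ the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. Effective Weil divisors on the quadric correspond to nonzero bihomogeneous polynomials up to scalars. Forms of degree $b$ on the quadric correspond to bidegree $(b,b)$.

\begin{defn}
Let $Q\in O$. If $c=0$, a \emph{divisor of type $(a,b)$} on $Q$ is the divisor of a form of degree $b$ that does not vanish on $Q$. If $c>0$, it is a divisor of bidegree $(a,b)$ or $(b,a)$. These divisors form $\varepsilon$ disjoint linear systems of the same dimension $R-1$, where $\varepsilon=1$ if $c=0$ and $\varepsilon=2$ if $c>0$. We put
\[
N=D+R-1.
\]
\end{defn}

For $n=3$ and $r=4$ we have $D=9$, $R=(a+1)(b+1)$ and $N=ab+a+b+9$. For $r=n+1$ and $a=b$ we obtain the complete intersections of type $(2,b)$ in $\PP^n$.

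\begin{lemma}\label{lem:basis}
Let $Q\in O$ have equation $uv=\tau q$, where $u,v$ are coordinates, $\tau\in\CC^*$, and $q$ is a quadratic form in the other $n-1$ coordinates. If $c>0$, assume that one of these coordinates, say $z$, divides $q$, and put $F=\{u=z=0\}$. Let
\[
\cB=\{\text{monomials of degree $b$ that lie in $(u,z)^c$ and are not divisible by $uv$}\}.
\]
Then $G\mapsto\dv(G)-cF$ identifies $\PP(\langle\cB\rangle)$ with a linear system of type $(a,b)$. In particular $|\cB|=R$. If $c>0$, the two factors of $q$ give the two linear systems.
\end{lemma}

Here and below, everything that involves $z$ or $F$ is to be omitted when $c=0$.

\begin{proof}
The monomials not divisible by $uv$ form a basis of the coordinate ring of $Q$, which settles the case $c=0$. Let $c>0$ and write $\tau q=zw$. Replacing $uv$ by $zw$ in a monomial preserves membership in $(u,z)^c$. Hence $\cB$ is a basis of the degree $b$ part of the ideal $(u,z)^c$ of the coordinate ring. In the notation \eqref{eq:cox}, a monomial of bidegree $(a,b)$ has at least $c$ factors $\nu_i$. So multiplication by $\lambda_0^c$ maps the polynomials of bidegree $(a,b)$ isomorphically onto that space. Finally $F=\{\lambda_0=0\}$, and exchanging $z$ with $w$ exchanges the $\lambda_i$ with the $\nu_i$.
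\end{proof}

We recall some facts from \cite[Chapters 3, 4 and 13]{GKZ}. Let $C$ be an effective cycle of codimension two and degree $d$ in $\PP^n$. Its \emph{Chow form} $\Ch_C(\xi)$ is a polynomial in $n-1$ linear forms $\xi=(\xi_1,\dots,\xi_{n-1})$, of degree $d$ in each. It vanishes exactly when $\{\xi=0\}$ meets $C$. It determines $C$, is multiplicative in $C$, and is squarefree if $C$ is reduced. The Chow form of a complete intersection is a resultant. Thus in Lemma~\ref{lem:basis} we have, up to a scalar,
\begin{equation}\label{eq:chow}
\Ch_{\dv(G)-cF}(\xi)=\frac{\Res(uv-\tau q,\,G,\,\xi)}{\det(u,z,\xi)^c}.
\end{equation}

Let $\bP$ be the projective space of all polynomials of degree $d$ in each $\xi_i$, and put
\[
\Gamma^\circ=\{(Q,\Ch_C)\;:\;C\text{ has type }(a,b)\text{ on }Q\}\subseteq O\times\bP.
\]
This is a closed $\GL(V)$-stable subset of dimension $N$. It is irreducible, because the connected group $\GL(V)$ acts transitively on the pairs consisting of a quadric in $O$ and one of its $\varepsilon$ linear systems.

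Let $\cM$ be a projective variety containing $O$ as a dense open subset, with a morphism to $\PP(\Sym^2V^*)$ extending the inclusion. Let $\Gamma$ be the closure of $\Gamma^\circ$ in $\cM\times\bP$. We write $\mu$ and $H$ for the pullbacks of the hyperplane classes of $\PP(\Sym^2V^*)$ and $\bP$.

\begin{thm}\label{thm:counting}
Let $0\leq k\leq D$.
\begin{enumerate}
\item The number $\cN_k$ of pairs $(Q,C)$ such that $Q\in O$ passes through $k$ general points, $C$ has type $(a,b)$ on $Q$, and $C$ meets $N-k$ general lines, is
\[
\cN_k=\int_\Gamma\mu^kH^{N-k}.
\]
Each pair counts once, and all of them lie in any prescribed dense open subset of $\Gamma^\circ$.
\item If $d\geq5$, then $\cN_0$ is the number of cycles $C$ of type $(a,b)$ meeting $N$ general lines. It is the degree of the closure of this family in the Chow variety.
\end{enumerate}
\end{thm}

\begin{proof}
We argue as is done for tangency conditions in \cite{Alu} and \cite[Theorem~1.4]{BDFK}. Let $U\subseteq\Gamma^\circ$ be a smooth dense open subset on which $C$ is reduced; it exists by Bertini's theorem. Point and line conditions are the hyperplanes given by evaluating a polynomial at a point. A general evaluation hyperplane avoids any given finite set, so it meets any given closed subset properly. Choosing the conditions one after another, we find that their intersection with $\Gamma$ is finite and misses $\Gamma\setminus U$.

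Consider the incidence scheme in $U\times V^k\times((V^*)^{n-1})^{N-k}$. It is flat over $U$, and its fibers are products of reduced hypersurfaces. Hence it is reduced. In characteristic zero, its general fiber over the space of conditions is then reduced as well. This proves (1).

Two distinct irreducible quadrics meet in a cycle of degree four. So for $d\geq5$ a reduced $C$ determines $Q$, and $\Gamma\to\bP$ is birational onto its image. This proves (2).
\end{proof}

\section{Resolving the Chow map}\label{sec:2}

In this section we choose $\cM$ and describe $\Gamma$ near the torus-fixed points of $\cM$. We first restrict to a slice, then remove the double hyperplanes, and finally treat the pairs of hyperplanes.

\subsection{Complete quadrics}
From now on $\cM$ is the space of \emph{complete quadrics of rank $r$}. It is the bundle over $\Gr(r,V^*)$ whose fiber over $K$ is the variety of complete quadrics dominating $\PP(\Sym^2K)$. We use the following classical facts, for which see \cite{DP}.
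\begin{itemize}
\item $\cM$ is a smooth projective $\GL(V)$-variety with dense orbit $O$. Its points are flags $0=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_s\subseteq V^*$ with $\dim K_s=r$, together with nondegenerate forms $q_p\in\Sym^2(K_p/K_{p-1})$, each up to a scalar. The morphism to $\PP(\Sym^2V^*)$ sends such a point to $q_1$.
\item The orbit of such a point consists of all points with the same dimensions $\dim K_p$, and has codimension $s-1$.
\item Given a splitting of the flag, the family $q_1+\tau_1q_2+\dots+\tau_1\cdots\tau_{s-1}q_s$ extends to a morphism $\mathbb{A}^{s-1}\to\cM$. It sends $0$ to the given point and is transversal to the orbit there.
\end{itemize}

Let $T\subseteq\GL(V)$ be the diagonal torus. We grade functions by their $T$-weight, with $\wt(x_i)=t_i$. Chow groups have rational coefficients, and we pass to a finite cover of $T$ so that half weights make sense. A nondegenerate quadratic form which is a $T$-eigenvector is a monomial. The fixed points of $\cM$ are therefore the following objects.

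\begin{defn}
A \emph{chain} is a sequence $m=(m_1,\dots,m_s)$ of quadratic monomials in $x_0,\dots,x_n$ such that no two share a variable and exactly $r$ variables occur. We put $w_p=\wt(m_p)$. We write $B_p$ for the set of indices occurring in $m_p$, and $B_{s+1}$ for the set of the remaining indices.
\end{defn}

Fix a chain $m$. Let $A=\mathbb{A}^{s-1}$ have coordinates $\sigma_p$ of weight $(w_p-w_{p+1})/2$, and let $A^\circ$ be the open set where no $\sigma_p$ vanishes. Define
\[
Q_s=m_s,\qquad Q_p=m_p-\sigma_p^2\,Q_{p+1}\quad(1\leq p<s).
\]
Then $Q_p$ has weight $w_p$. The family $Q_1$ is the slice above with $\tau_p=-\sigma_p^2$. It defines a $T$-equivariant morphism $A\to\cM$ that sends $0$ to $m$ and $A^\circ$ into $O$.

\begin{lemma}\label{lem:slice}
The pullback of the equivariant class $[\Gamma]$ to $A\times\bP$ is the class of the closure $\Gamma_A$ of
\[
\{(\sigma,\Ch_C)\;:\;\sigma\in A^\circ,\ C\text{ has type }(a,b)\text{ on }Q_1(\sigma)\}.
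\]
\end{lemma}

\begin{proof}
By transversality, the action map $\GL(V)\times\mathbb{A}^{s-1}\to\cM$, in the coordinates $\tau_p$, is smooth at $(1,0)$. Its smooth locus has the form $\GL(V)\times U$ with $U$ open and $T$-stable. The weights of the $\tau_p$ are linearly independent, so every $T$-orbit has $0$ in its closure, and $U=\mathbb{A}^{s-1}$. Therefore $\GL(V)\times A\to\cM$ is flat, and it is smooth on the preimage $\GL(V)\times A^\circ$ of $O$.

The same holds for the action map $\GL(V)\times A\times\bP\to\cM\times\bP$. The preimage of $\Gamma$ under this map is $\GL(V)$-stable. By flatness each of its components meets the locus over $A^\circ$, where the preimage is reduced. So the flat pullback of $[\Gamma]$ is $[\GL(V)\times\Gamma_A]$. Now let $T$ act on $\GL(V)$ by conjugation and restrict to $1\in\GL(V)$.
\end{proof}

\subsection{Removing the double hyperplanes}\label{subsec:coords}
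We construct a family of quadrics
\[
X_\sigma=\{f=0\},\qquad f=uv-\tau q,\qquad\sigma\in A,
\]
in a second copy of $\PP^n$, together with linear maps $\pi_\sigma\colon\CC^{n+1}\to V$. Here $u,v$ are two of the new coordinates, $\tau$ is a function on $A$, and $q$ is a quadratic form in the other coordinates, with coefficients depending on $\sigma$. There are three types of chains. All the monomials $m_p$ used below exist because $r\geq3$.

\begin{crdI}
Let $m_1=x_ix_j$ with $i<j$. Take $\pi_\sigma$ to be the identity, and put
\[
u=x_i,\qquad v=x_j,\qquad\tau=\sigma_1^2,\qquad q=Q_2.
\]
Then $Q_1=f$.
\end{crdI}

\begin{crdII}
Let $m_1=x_i^2$ and $m_2=x_j^2$. Define $\pi_\sigma$ by $x_i=\sigma_1y$, keeping the other coordinates, and put
\[
u=x_j+y,\qquad v=x_j-y,\qquad\tau=\sigma_2^2,\qquad q=Q_3.
\]
Then $\pi_\sigma^*Q_1=-\sigma_1^2f$.
\end{crdII}

\begin{crdIII}
Let $m_1=x_i^2$ and $m_2=x_jx_l$ with $j<l$. Define $\pi_\sigma$ again by $x_i=\sigma_1y$, and put
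\[
u=x_j,\qquad v=x_l,\qquad\tau=1,\qquad q=y^2+\sigma_2^2Q_3,
\]
where the last term is absent if $s=2$. Then $\pi_\sigma^*Q_1=-\sigma_1^2f$.
\end{crdIII}

Suppose $c>0$, so that $r=4$. Then $q$ is either a product of two coordinates or has the form $y_1^2\pm\sigma_{s-1}^2y_2^2$, with $y_1,y_2$ coordinates. In both cases it splits over $A$ into two linear forms that are homogeneous for the weight. A \emph{marking} of $m$ is a choice $z$ of one of these two factors. In the second case we normalize the coefficient of $y_1$ to be $1$ and use $z$ as a coordinate in place of $y_1$. Then $F=\{u=z=0\}$ lies in $X_\sigma$ for every $\sigma$. If $c=0$, each chain has a single, empty, marking.

\begin{lemma}\label{lem:finite}
For every $\sigma\in A$, the map $\pi_\sigma$ induces a finite morphism $X_\sigma\to\PP^n$. The quadric $X_\sigma$ is integral if $\tau(\sigma)\neq0$, and it is the pair of hyperplanes $uv=0$ otherwise. For $\sigma\in A^\circ$, the map $\pi_\sigma$ is invertible and sends $X_\sigma$ onto $Q_1(\sigma)$.
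\end{lemma}

\begin{proof}
The form $q$ is nonzero for every $\sigma$, so $f$ has rank at least three when $\tau\neq0$. The map $\pi_\sigma$ has a kernel only in types II and III with $\sigma_1=0$. This kernel is the $y$-axis, on which $f=-y^2$. So the center of the projection is not on $X_\sigma$. The last assertion follows from the formulas for $\pi_\sigma^*Q_1$.
\end{proof}

\subsection{Separating the two hyperplanes}\label{subsec:Y}
Fix a marked chain. List the monomials of Lemma~\ref{lem:basis}, in the new coordinates, as $\cB=\{M_1,\dots,M_R\}$, in such a way that
\begin{equation}\label{eq:order}
e_1\geq e_2\geq\dots\geq e_R,\qquad\text{where }e_i=\deg_uM_i-\deg_vM_i.
\end{equation}
Let $M_i'$ be obtained from $M_i$ by substituting $q/u$ for $v$, and let $M_i''$ be obtained by substituting $q/v$ for $u$. For $\tau\neq0$ we have on $X_\sigma$
\begin{equation}\label{eq:twist}
M_i=\tau^{\deg_vM_i}M_i'=\tau^{\deg_uM_i}M_i''.
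\end{equation}

\begin{lemma}\label{lem:indep}
If $\tau(\sigma)\neq0$, each of the families $(M_i')$ and $(M_i'')$ is linearly independent on $X_\sigma$. If $\tau(\sigma)=0$, the first is linearly independent on $\{v=0\}$ and the second on $\{u=0\}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:twist}, because monomials not divisible by $uv$ are independent modulo $f$. For the second, write $M_i'=u^{e_i}q^{\max(0,-e_i)}P_i$, where $P_i$ is a monomial in the coordinates other than $u,v$. Different values of $e_i$ give different powers of $u$. For a fixed value the $P_i$ are distinct, and $q\neq0$. The same argument applies to the $M_i''$.
\end{proof}

Let $\PP'$ and $\PP''$ be the projective spaces of linear combinations
\[
G'=\sum_ig_i'M_i',\qquad G''=\sum_ig_i''M_i''.
\]
Define $Y^\circ\subseteq A^\circ\times\PP'\times\PP''$ by requiring that $G'$ and $G''$ be proportional on $X_\sigma$. By \eqref{eq:twist}, this is the graph of the map
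\begin{equation}\label{eq:graph}
[g_1':\dots:g_R']\longmapsto[\tau^{e_1}g_1':\dots:\tau^{e_R}g_R'].
\end{equation}
Let $Y$ be its closure in $A\times\PP'\times\PP''$, and let $\tilde Y$ be the normalization of $Y$. A point of $Y^\circ$ determines the divisor $\pi_\sigma(\dv(G')-cF)$ of type $(a,b)$ on $Q_1(\sigma)$. Taking its Chow form gives a morphism $Y^\circ\to\bP$.

We need an explicit lift of this morphism. Let $\hat Y\to\tilde Y$ be the $(\CC^*)^2$-bundle of choices of representatives $(g',g'')$, and let $\hat Y^\circ$ be its part over $Y^\circ$. On $\hat Y^\circ$ we have $G''=\rho\,G'$ for an invertible function $\rho$. Put
\begin{equation}\label{eq:Psi}
\Psi(\xi)=\rho\cdot\frac{\Res(f,\,G',\,\pi_\sigma^*\xi)}{\det(u,z,\pi_\sigma^*\xi)^c},
\end{equation}
where $G'$ is regarded as a form of degree $b$ by means of \eqref{eq:twist}. By \eqref{eq:chow}, $\Psi$ is a Chow form of the divisor above, with coefficients regular on $\hat Y^\circ$. The resultant has degree two in $G'$, so $\Psi$ has bidegree $(1,1)$ in $(g',g'')$.

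\begin{prop}\label{prop:regular}
The coefficients of $\Psi$ are regular on $\hat Y$ and have no common zero. Hence $Y^\circ\to\bP$ extends to a morphism $\psi\colon\tilde Y\to\bP$, and $\psi^*\mathcal{O}(1)$ is the pullback of $\mathcal{O}(1,1)$.
\end{prop}

\begin{proof}
Fix a point $\hat y\in\hat Y$ lying over $(\sigma^0,G_0',G_0'')$, and choose $\xi^0$ general. By Lemma~\ref{lem:finite} and Bertini's theorem, the line $\{\pi_{\sigma^0}^*\xi^0=0\}$ meets $X_{\sigma^0}$ transversally in two points $p',p''$, which avoid any given nowhere dense closed subset of $X_{\sigma^0}$. If $\tau(\sigma^0)=0$, one point lies on each hyperplane, and we label them so that $v(p')=0$ and $u(p'')=0$. Using Lemma~\ref{lem:indep}, we may assume in either case that the line misses $F$ and that
\[
u(p')\neq0,\qquad v(p'')\neq0,\qquad G_0'(p')\neq0,\qquad G_0''(p'')\neq0.
\]

For $(\sigma,\xi)$ near $(\sigma^0,\xi^0)$, the two intersection points have holomorphic lifts $p'(\sigma,\xi)$ and $p''(\sigma,\xi)$ to $\CC^{n+1}$. By the Poisson product formula,
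\[
\Res(f,G,\pi_\sigma^*\xi)=\theta(\sigma,\xi)\,G(p')\,G(p'')
\]
for all forms $G$ of degree $b$, where $\theta$ is holomorphic, nowhere zero and independent of $G$. Since $\rho\,G'(p'')=G''(p'')$, we obtain over $A^\circ$
\[
\Psi(\xi)=\frac{\theta(\sigma,\xi)}{\det(u,z,\pi_\sigma^*\xi)^c}\;G'(p')\,G''(p'').
\]
The only denominators in $G'$ are powers of $u$, and the only ones in $G''$ are powers of $v$. So the right-hand side is holomorphic near $(\hat y,\xi^0)$, and it is nonzero at this point.

The coefficients of the polynomial $\Psi$ are fixed linear combinations of its values at finitely many points $\xi$ near $\xi^0$. They are therefore bounded near $\hat y$. A locally bounded rational function on a normal variety is regular. Hence the coefficients are regular at $\hat y$, and they do not all vanish there because $\Psi(\xi^0)\neq0$.
\end{proof}

\begin{cor}\label{cor:push}
The cycle $[\Gamma_A]$ is the sum, over the markings of $m$, of the pushforwards of $[\tilde Y]$ to $A\times\bP$.
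\end{cor}

\begin{proof}
The morphism $\tilde Y\to A\times\bP$ is proper. It is injective on $Y^\circ$, hence birational onto its image. By Lemma~\ref{lem:basis}, the markings correspond to the $\varepsilon$ linear systems on $Q_1(\sigma)$, and so to the components of $\Gamma_A$.
\end{proof}

\section{Weights and equivariant classes}\label{sec:3}

We now compute the three ingredients of Bott's formula: the Euler classes at the fixed points of $\cM$, the class of a line condition on $\tilde Y$, and the class of $Y$.

We identify the equivariant Chow ring of a point with $\mathbb{Q}[t_0,\dots,t_n]$ using the following sign convention. For a representation $W$, the hyperplane class of $\PP(W)$ restricts to $\chi$ at an eigenvector of weight $\chi$. The Euler class of a tangent space is then the product of the weights of local coordinates. If $W$ has weights $\chi_1,\dots,\chi_j$, then
\begin{equation}\label{eq:h}
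\int_{\PP(W)}c_1(\mathcal{O}(1))^{p+j-1}=h_p(\chi_1,\dots,\chi_j),
\end{equation}
where $h_p$ is the complete homogeneous symmetric polynomial of degree $p$, and $h_p=0$ for $p<0$.

\subsection{The fixed points of $\cM$}

\begin{lemma}\label{lem:euler}
The Euler class of the tangent space of $\cM$ at the chain $m$ is
\[
E(m)=\prod_{1\leq p<p'\leq s+1}\ \prod_{\substack{i\in B_p\\ j\in B_{p'}}}(t_i-t_j)\ \cdot\prod_{\substack{m_p=x_ix_j\\ i<j}}\bigl(-(t_i-t_j)^2\bigr)\ \cdot\ \prod_{p=1}^{s-1}(w_p-w_{p+1}).
\]
\end{lemma}

\begin{proof}
The orbit of $m$ is open in a bundle over a flag variety with fiber $\prod_p\PP(\Sym^2(K_p/K_{p-1}))$. The flag variety gives the first product. The fiber gives the second, since local coordinates on $\PP(\Sym^2\langle x_i,x_j\rangle)$ at $x_ix_j$ have weights $\pm(t_i-t_j)$. The coordinates $\tau_p$ of the transversal slice give the third.
\end{proof}

\subsection{The line conditions}
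The coordinates of Subsection~\ref{subsec:coords} are homogeneous, with $\wt(y)=w_2/2$. Write $t_u,t_v,t_z$ for the weights of $u,v,z$, and $\delta$ for the weight of $\tau$. Let $S$ be the sum of the weights of all $n+1$ new coordinates. These data are listed in Table~\ref{tab:weights}. When $c>0$, the coordinate $z$ is one of the $n-1$ other coordinates.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & Type I & Type II & Type III\\
\hline
chain & $(x_ix_j,\dots)$ & $(x_i^2,x_j^2,\dots)$ & $(x_i^2,x_jx_l,\dots)$\\
\hline
$t_u,\ t_v$ & $t_i,\ t_j$ & $t_j,\ t_j$ & $t_j,\ t_l$\\
\hline
other weights & $t_h\ (h\neq i,j)$ & $t_h\ (h\neq i,j)$ & $w_2/2$ and $t_h\ (h\neq i,j,l)$\\
\hline
$\delta$ & $w_1-w_2$ & $w_2-w_3$ & $0$\\
\hline
$t_z$ & $\wt$ of a factor of $m_2$ & $\wt$ of a factor of $m_3$ & $w_2/2$\\
\hline
\end{tabular}
\medskip
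\caption{The weights of a marked chain. For $c>0$ every chain has two markings, even when they give the same $t_z$.}
\label{tab:weights}
\end{table}

We linearize the hyperplane classes $H'$ and $H''$ of $\PP'$ and $\PP''$ using the weights of the $M_i'$ and the $M_i''$. By \eqref{eq:twist}, these are
\begin{equation}\label{eq:wts}
\wt(M_i')=\wt(M_i)-\delta\deg_vM_i,\qquad\wt(M_i'')=\wt(M_i)-\delta\deg_uM_i.
\end{equation}

\begin{lemma}\label{lem:H}
On $\tilde Y$ we have $\psi^*H=H'+H''+\gamma$ as equivariant classes, where
\begin{equation}\label{eq:gamma}
\gamma=b\,(t_u+t_v)-c\,(t_u+t_z)-d\,S.
\end{equation}
\end{lemma}

\begin{proof}
Consider $n+1$ forms of degrees $d_i$ in the new coordinates, whose coefficients carry weights such that the $i$-th form is homogeneous of weight $\omega_i$. By its homogeneity and its covariance under linear substitutions, the resultant has weight
\[
d_0\cdots d_n\Bigl(\sum_i\frac{\omega_i}{d_i}-S\Bigr).
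\]
In \eqref{eq:Psi}, the form $f$ has weight $t_u+t_v$. The universal forms $G'$, $G''$ and $\pi_\sigma^*\xi_i$ have weight zero, and so does $\rho$. Thus the numerator has weight $b(t_u+t_v)-2bS$, and the determinant has weight $t_u+t_z-S$. As $2b-c=d$, the function $\Psi$ on $\hat Y\times(V^*)^{n-1}$ has weight $\gamma$. So the isomorphism of line bundles in Proposition~\ref{prop:regular} shifts weights by $\gamma$: over a fixed point where $G'$ and $G''$ are eigenvectors of weights $\chi'$ and $\chi''$, the polynomial $\Psi$ is an eigenvector of weight $\chi'+\chi''+\gamma$.
\end{proof}

\subsection{The class of $Y$}
For $1\leq j\leq R$ put
\[
L_j=\PP\langle M_1',\dots,M_j'\rangle\times\PP\langle M_j'',\dots,M_R''\rangle\subseteq\PP'\times\PP''.
\]
The union of the $L_j$ is the standard degeneration of the diagonal; compare \cite[Section~4]{EO}.

\begin{lemma}\label{lem:Y}
In the equivariant Chow ring of $A\times\PP'\times\PP''$ we have $[Y]=\sum_{j=1}^R[A\times L_j]$.
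\end{lemma}

\begin{proof}
By \eqref{eq:order} and \eqref{eq:graph}, the polynomial equations $g_i''g_j'=\tau^{e_i-e_j}g_i'g_j''$ hold on $Y$ for all $i<j$. For $\eta\in\CC^*$, let $Y_\eta$ be the image of $Y$ under $g_j''\mapsto\eta^{-j}g_j''$. This is a $T$-stable variety, on which
\[
g_i''g_j'=\eta^{\,j-i}\tau^{e_i-e_j}g_i'g_j''\qquad(i<j).
\]
The flat limit $Y_0$ has the same equivariant class as $Y$, and it satisfies $g_i''g_j'=0$ for $i<j$. A solution of these equations lies in $L_j$, where $j$ is the largest index with $g_j'\neq0$. Each $A\times L_j$ is irreducible of the same dimension as $Y$. Hence $[Y]=\sum_jn_j[A\times L_j]$ for some integers $n_j$.

To find the $n_j$, forget the torus action and restrict to a point of $A^\circ$. There $Y$ is the graph of a linear isomorphism, whose class is $\sum_j[L_j]$. The $[L_j]$ are linearly independent, so every $n_j$ equals $1$.
\end{proof}

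\section{The incidence numbers and their growth}\label{sec:4}

We can now combine the results of the previous sections. Let $(m,z)$ be a marked chain, with weights as in Table~\ref{tab:weights}. Let $M_1,\dots,M_R$ be the monomials of degree $b$ in the $n+1$ new coordinates that lie in $(u,z)^c$ and are not divisible by $uv$, listed by weakly decreasing $\deg_u-\deg_v$. With $\gamma$ as in \eqref{eq:gamma}, put
\[
\alpha_i=\wt(M_i)-\delta\deg_vM_i+\gamma,\qquad\beta_i=\wt(M_i)-\delta\deg_uM_i,
\]
and define
\begin{equation}\label{eq:Phi}
\Phi_k(m,z)=\sum_{j=1}^R\ \sum_{p=0}^{D-k}\binom{N-k}{p+j-1}\,h_p(\alpha_1,\dots,\alpha_j)\,h_{D-k-p}(\beta_j,\dots,\beta_R).
\end{equation}

\begin{thm}\label{thm:main}
Let $0\leq k\leq D$. The number of pairs $(Q,C)$, where $Q\subseteq\PP^n$ is a quadric of rank $r$ through $k$ general points and $C$ is a divisor of type $(a,b)$ on $Q$ meeting $N-k$ general lines, is
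\[
\cN_k=\sum_{(m,z)}\frac{w_1^k\;\Phi_k(m,z)}{E(m)}.
\]
The sum runs over all marked chains and is independent of $t_0,\dots,t_n$. For $d\geq5$, the number $\cN_0$ is the degree of the Chow variety of divisors of type $(a,b)$ on quadrics of rank $r$.
\end{thm}

\begin{proof}
Let $\Theta$ be the equivariant pushforward of $H^{N-k}\cap[\Gamma]$ to $\cM$. The class $\mu$ restricts to $w_1$ at $m$. Theorem~\ref{thm:counting} and Bott's formula on the smooth projective variety $\cM$ \cite{EG} give
\[
\cN_k=\int_{\cM}\mu^k\,\Theta=\sum_m\frac{w_1^k\;\Theta|_m}{E(m)}.
\]
Restriction to the origin identifies the equivariant Chow ring of $A$ with that of a point, so $\Theta|_m$ is the pullback of $\Theta$ to $A$. Pushforward along $\bP$ commutes with this pullback. By Lemma~\ref{lem:slice} and Corollary~\ref{cor:push}, the class $\Theta|_m$ is therefore the sum, over the markings, of the pushforwards of $\psi^*H^{N-k}\cap[\tilde Y]$ to $A$. By Lemmas~\ref{lem:H} and~\ref{lem:Y} and the projection formula, the contribution of one marking is
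\[
\sum_{j=1}^R\int_{L_j}\bigl((H'+\gamma)+H''\bigr)^{N-k}.
\]
Expand by the binomial theorem and apply \eqref{eq:h} to the two factors of $L_j$, with the weights \eqref{eq:wts}. Since $N-k=(p+j-1)+(D-k-p)+(R-j)$, the result is \eqref{eq:Phi}. The last assertion is Theorem~\ref{thm:counting}(2).
\end{proof}

\begin{rmk}[$n=3$, $r=4$]
There are $66$ chains, and no $E(m)$ vanishes at $t=(0,1,3,9)$. The recursion
\[
h_p(\alpha_1,\dots,\alpha_j)=h_p(\alpha_1,\dots,\alpha_{j-1})+\alpha_j\,h_{p-1}(\alpha_1,\dots,\alpha_j)
\]
evaluates the formula in $O(R)$ arithmetic operations. Elliptic quartics correspond to $(a,b)=(2,2)$ with $k=1$, and the canonical curves of \cite{RV} to $(a,b)=(3,3)$ with $k=0$.
\end{rmk}

\begin{rmk}[Conics]
As a check, take $n=3$, $r=4$, $a=b=1$ and $k=4$. A conic lies on exactly one quadric through four general points, so we should find $\cN_4=92$. Changing the linearization of $\mu$, we may replace $w_1^4$ by $\prod_i(w_1-2t_i)$. This kills the chains of types II and III. Assume $\sum t_i=0$, fix $m_1=x_ix_j$, and write
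\[
t_i,t_j=\tfrac{\eta}{2}\pm\omega,\qquad\text{with the other two weights }-\tfrac{\eta}{2}\pm\zeta.
\]
Regard $\Phi_4$ as a polynomial $\Phi(w_2)$. The three chains starting with $m_1$ have $w_2\in J=\{-\eta,\,-\eta\pm2\zeta\}$, and
\[
\sum_{\kappa\in J}\frac{\Phi(\kappa)}{(\eta-\kappa)\prod_{\kappa'\in J\setminus\{\kappa\}}(\kappa-\kappa')}=\frac{\Phi(\eta)}{\prod_{\kappa\in J}(\eta-\kappa)}-\bigl(46\eta^2+118\omega^2+10\zeta^2\bigr),
\]
the bracket being the third divided difference of $\Phi$ on $J\cup\{\eta\}$. The contributions of the first term add up to Bott's formula for
\[
\int_{\PP^9\times\PP^3}\mu^4(\mu+2h)^8=448,
\]
where $h$ is the hyperplane class of $\PP^3$. Those of the bracket add up to
\[
\int_{\Gr(2,4)}(4\eta^2-4\zeta^2)(46\eta^2+118\omega^2+10\zeta^2)=356,
\]
because $\eta^4,\eta^2\omega^2,\eta^2\zeta^2,\omega^2\zeta^2,\zeta^4$ have integrals $2,-\frac12,-\frac12,-\frac38,\frac58$. Indeed $448-356=92$.
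\end{rmk}

\subsection{Large degree}
The binomial coefficients in \eqref{eq:Phi} concentrate the sum near $j=R/2$, and this determines the growth of the numbers.

\begin{thm}\label{thm:asym}
Fix $n$, $r$ and $c$. Let $\Delta_r$ be the degree of the variety of quadrics of rank at most $r$ in $\PP^n$. As $b\to\infty$,
\[
\cN_0\sim\varepsilon\,\Delta_r\,2^{R-1}\binom{N}{D}\Bigl(\frac{n-1}{n}\,b\Bigr)^D.
\]
\end{thm}

\begin{proof}
Fix real numbers $t_i$ at which no $E(m)$ vanishes, and fix a marked chain. All the $\alpha_i$ and $\beta_i$ are $O(b)$. Let $\bar h_p$ denote $h_p$ divided by its number of monomials, which is $\binom{p+j-1}{p}$ for $j$ variables. Then \eqref{eq:Phi} becomes
\[
\Phi_0=\binom{N}{D}\sum_{j=1}^R\binom{R-1}{j-1}\sum_{p=0}^D\binom{D}{p}\,\bar h_p(\alpha_1,\dots,\alpha_j)\,\bar h_{D-p}(\beta_j,\dots,\beta_R).
\]
The inner sum is $O(b^D)$. By Chebyshev's inequality, the indices with $|j-R/2|>R^{2/3}$ contribute $o(2^Rb^D)$ to the sum over $j$.

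Let $|j-R/2|\leq R^{2/3}$. Among the monomials of degree $p$ in $j$ variables, the proportion that are not squarefree is $O(1/j)$. So $\bar h_p$ differs from the $p$-th power of the mean of its arguments by $O(b^p/R)$. All but $O(b^{n-2})$ of the monomials of degree $b$ not involving $v$ belong to $\cB$ and have $e_i>0$. Likewise, all but $O(b^{n-2})$ of those not involving $u$ belong to $\cB$ and have $e_i<0$. In particular $R\sim2b^{n-1}/(n-1)!$. Up to $o(R)$ members, $M_1,\dots,M_j$ are therefore the monomials not involving $v$, and $M_j,\dots,M_R$ are those not involving $u$. The mean weights of these two sets of monomials are $b(S-t_v)/n$ and $b(S-t_u)/n$. Hence the mean of $\alpha_1,\dots,\alpha_j$ plus the mean of $\beta_j,\dots,\beta_R$ is
\[
\frac bn\,(2S-t_u-t_v)+\gamma+o(b)=\frac{n-1}{n}\,b\,(t_u+t_v-2S)+o(b).
\]
Table~\ref{tab:weights} shows that $t_u+t_v-2S=w_1-2\sum_it_i$ in all three types. We conclude that
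\[
\Phi_0(m,z)=2^{R-1}\binom{N}{D}\Bigl(\frac{n-1}{n}\,b\Bigr)^D\Bigl(\bigl(w_1-2\textstyle\sum_it_i\bigr)^D+o(1)\Bigr).
\]
Each chain has $\varepsilon$ markings, and Bott's formula gives
\[
\sum_m\frac{(w_1-2\sum_it_i)^D}{E(m)}=\int_{\cM}\mu^D=\Delta_r.
\]
The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}
The Chow variety of nondegenerate space curves of degree $d$ and maximal genus, that is, the closure of the family of curves of bidegree $(\lfloor d/2\rfloor,\lceil d/2\rceil)$ on smooth quadrics, has degree asymptotic to
\[
\varepsilon\,\frac{d^{27}}{12^9\cdot9!}\;2^{\lfloor d^2/4\rfloor+d},
\]
where $\varepsilon=1$ for even $d$ and $\varepsilon=2$ for odd $d$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:asym} with $n=3$, $r=4$ and $c\in\{0,1\}$. Here $\Delta_4=1$, $R-1=\lfloor d^2/4\rfloor+d$, $\binom N9\sim(d^2/4)^9/9!$ and $2b/3\sim d/3$.
\end{proof}

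\begin{rmk}
Two features of quadrics were used: they form a single orbit with explicit slices, and they break into at most two components. Both fail for surfaces of higher degree, and we do not obtain the corresponding numbers for curves on them.
\end{rmk}

\end{document}
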